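# Quantum clocks beyond the quadratic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The precision of an autonomous clock measures how many ticks it delivers before its accumulated error reaches one period. For a $d$-level quantum clock that is reset at each tick, it is at most of order $d^2$. We show by a scattering construction that this limit fails when coherence survives the ticks: there are $d$-level Lindblad clocks with precision of order $d^4$. A sum rule for the spectrum of the tick intervals shows that this order is optimal among clocks with bounded jitter. We also determine, up to constants and among all clocks, the least modified Allan variance for averaging times up to $d^2$ ticks.

## 1 Introduction

### 1.1 Motivation

An autonomous clock is an open system with a time-independent generator, some of whose jumps are counted as ticks [W+22, Wo21, SNW23]. If $\mu$ is the mean interval between ticks and $T_n$ is the time of the $n$-th tick, its precision [E+17] is
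$$\mathcal N=\lim_{n\to\infty}\frac{n\mu^2}{\operatorname{Var}T_n}.$$
A basic question is how large $\mathcal N$ can be when the system has $d$ levels.

For classical clocks the answer is $d$, and it is attained by a *reset clock*, one that returns to the same state after every tick [AS87, W+22]. Woods, Silva, Pütz, Stupar and Renner [W+22] constructed quantum reset clocks with precision $d^{2-o(1)}$. Yang and Renner [YR20] proved the upper bound $(2\pi e+o(1))d^2$ for a single tick, and hence for reset clocks. See [O+26] for recent work on this class.

The quadratic law has since been quoted as the limit for all quantum clocks, for instance in [DW23]. The proof in [YR20], however, does not control $\mathcal N$ when the intervals are correlated, and to our knowledge this case has remained open. Correlated ticks were recently studied in [M+26] for a chain of $N$ fermionic modes. The precision found there numerically is about $N^{1.86}$ in dimension $d=2^N$, far below the quadratic law.

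We show that the quadratic law fails, so that resetting is far from optimal for quantum clocks. We construct clocks with $\mathcal N\ge cd^4$. The gain is paid for with *jitter*, a timing error of individual ticks that does not accumulate. For jitter at most $J_0$, where $C_0d^{-2}\le J_0\le1$, we prove that the best precision is of order $J_0d^4$. We do not determine whether jitter growing with $d$ allows still more.

The method comes from the work of Andréys, Joye and Raquépas [AJR20] on a finite sample coupled to reservoirs that evolve by a shift. There, an explicit wave operator identifies states of the sample with outgoing waves, and long-time quantities are computed frequency by frequency on the circle. We use this correspondence in the opposite direction, as in Lax–Phillips theory [LP67]. We choose a finite-dimensional space of outgoing waves that is invariant under the shift, and read the sample and its coupling off that space. The Fourier picture then shows what remains of the quadratic law: it constrains an average over frequencies, whereas $\mathcal N$ depends on frequency zero alone.

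The closest precedent for the exponent four is the Heisenberg limit for laser coherence [B+21, O+25]. Two ideas have their counterparts there. One is to confine the energy gently to a wide band. The other is to obtain a converse by comparing estimates of a phase from the past and from the future. Those results concern the optical phase of a quantum beam, read against a local oscillator. Here the only output is a classical sequence of ticks, and the mechanism producing them is included in the dimension.

### 1.2 Illustration

Taking $J_0=\frac14$ in Theorem 3.1 gives, for all large $d$, a clock of dimension at most $d$ such that
$$\operatorname{Var}T_n\le\mu^2\Big(\frac12+\frac{Cn}{d^4}\Big)\qquad\text{for every }n\ge1 .$$

The following heuristic explains the exponent. A wave packet moves to the left at unit speed. When it crosses a window of width $\sigma$, a tick is emitted and the packet is moved coherently one unit to the right. If the tick comes early, the packet has further to travel before the next one, and the two errors cancel.

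Each tick localizes the packet to within $\sigma$, and so kicks its momentum by about $1/\sigma$. A system with $d$ levels accommodates a band of momenta of width about $d$. The momentum therefore has to be brought back to the centre of the band once in $(\sigma d)^2$ ticks. Doing so blurs the position by $1/d$, and this is the only error that accumulates. A reset clock pays a variance $d^{-2}$ at every tick. This clock pays it once in $(\sigma d)^2$ ticks, which suggests $\mathcal N\approx\sigma^2d^4$.

### 1.3 Structure of the paper

Section 2 defines clocks, precision and jitter. Section 3 contains the construction and Section 4 the converse. Section 5 treats finite averaging times. Two proofs are deferred to Sections 6 and 7.

## 2 The setup

### 2.1 The clockwork and its ticks

We use the standard model of [W+22, SNW23]. On a Hilbert space $\mathcal H$ of dimension $d$, a Lindblad generator is split as $\mathcal L_0+\mathcal L_1$, where
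$$\mathcal L_0\rho=-i[H,\rho]+\sum_aL_a\rho L_a^*-\tfrac12\Big\{\sum_aL_a^*L_a+\sum_bN_b^*N_b,\ \rho\Big\},\qquad \mathcal L_1\rho=\sum_bN_b\rho N_b^*. \tag{1}$$
Here $H=H^*$, and the jumps $N_b$ are the ticks. The map $\mathcal I_t:=\mathcal L_1e^{t\mathcal L_0}$ describes a silence of length $t$ followed by a tick.

**Assumption (Sp).** The spectrum of $\mathcal L_0$ lies in the open left half-plane.

Under this assumption a tick eventually occurs from any state, and $\mathcal E:=\int_0^\infty\mathcal I_t\,dt$ is a channel.

**Assumption (IC).** The initial state $\rho$ satisfies $\mathcal E\rho=\rho$.

The intervals $\tau_1,\dots,\tau_n$ between ticks have joint density $\operatorname{tr}[\mathcal I_{t_n}\cdots\mathcal I_{t_1}\rho]$. They form a stationary sequence, which we extend to all integer indices. Set
$$T_n:=\tau_1+\dots+\tau_n,\qquad \mu:=\mathbf E\tau_0,\qquad c_k:=\operatorname{Cov}(\tau_0,\tau_k).$$

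**Assumption (Mix).** We have $c_k\to0$ as $k\to\infty$.

By a *clock* we mean a triple $(\mathcal L_0,\mathcal L_1,\rho)$ satisfying these three assumptions. With $\mathcal M:=\int_0^\infty t\,\mathcal I_t\,dt$, we have $c_k=\operatorname{tr}[\mathcal M\mathcal E^{k-1}\mathcal M\rho]-\mu^2$ for $k\ge1$. The covariances thus satisfy a linear recurrence, so their decay is exponential.

### 2.2 Fourier representation

The normalized spectral density
$$S(\theta):=\mu^{-2}\sum_{k\in\mathbf Z}c_ke^{ik\theta}$$
is smooth, even and nonnegative, and $\mathcal N=1/S(0)$. The *jitter* $J$ is the least nonnegative number such that
$$S(\theta)\le S(0)+J\,|1-e^{i\theta}|^2\qquad\text{for all }\theta. \tag{2}$$
Since $S(\theta)-S(0)=-\mu^{-2}\sum_{k\ge1}c_k|1-e^{ik\theta}|^2$, we have
$$J\le\mu^{-2}\sum_{k\ge1}k^2|c_k|<\infty. \tag{3}$$
By Parseval's identity, every finitely supported real sequence $f$ satisfies
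$$\mu^{-2}\operatorname{Var}\sum_kf_k\tau_k\le\frac1{\mathcal N}\sum_kf_k^2+J\sum_k(f_{k+1}-f_k)^2. \tag{4}$$
In particular, $\operatorname{Var}T_n\le\mu^2(2J+n/\mathcal N)$.

Equality holds in (4) for a random walk of tick times, each displaced by an independent error of variance $J\mu^2$. Reset clocks have $J=0$, and the condition $J\le1$ allows displacements as large as a full period.

## 3 Quartic precision

**Theorem 3.1.** *There are absolute constants $c>0$ and $C_0\ge1$ with the following property. For every $d$ and every $J_0$ with $C_0d^{-2}\le J_0\le1$, there is a clock of dimension at most $d$ with*
$$J\le J_0\qquad\text{and}\qquad\mathcal N\ge c\,J_0\,d^4 .$$

We fix three real functions:

- an even $w_1\in C_c^\infty((-\frac18,\frac18))$ with $\int w_1^2=1$;
- $\zeta\in C_c^\infty((-2,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$;
- $u\in C_c^\infty((-1,1))$ with $\sum_{n\in\mathbf Z}u(x-n)^2=1$ for all $x$.

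The parameters of the construction are
$$m:=\Big\lfloor\frac{d-1}2\Big\rfloor,\qquad\sigma:=\sqrt{J_0},\qquad M:=\sigma m,\qquad\eta:=d^{-4},\qquad\gamma:=25\log d .$$
An absolute constant $K\ge1$ will be chosen in Lemma 3.4. By taking $C_0$ large, we ensure that $d$ is large, $m\ge d/3$ and $M\ge K$. Constants $C$ and $C_j$ never depend on $d$ or $J_0$.

### 3.1 A clockwork on the line

We begin with an infinite-dimensional model whose covariances can be computed exactly. On $\mathcal K:=L^2(\mathbf R)$, let $y$ be the position and $p=-i\partial_y$ the momentum. Let $\mathcal K_0:=L^2([-\frac18,\frac18])\subset\mathcal K$, and put
$$w(y):=\sigma^{-1/2}w_1(y/\sigma),\qquad v:=\int y^2w(y)^2\,dy\le\sigma^2/64 .$$
One period consists of three operations applied to a state $\varrho$ on $\mathcal K_0$.

*Refreshment.* Let $\mathcal D\varrho:=(1-\eta)\varrho+\eta\operatorname{tr}[\varrho]\,ww^*$. This rare reset provides a rate of mixing.

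*Folding.* Define
$$\ell(x):=\frac2\pi+\frac MK\,\zeta(x/M)^2,\qquad\alpha:=\frac1\ell\in\Big(0,\frac\pi2\Big].$$
Let $\mathcal R$ be the channel with Kraus operators
$$R_\circ:=\cos\alpha(\sigma p),\qquad R_n:=e^{-inmy}\,u(p/m-n)\sin\alpha(\sigma p),\quad n\in\mathbf Z .$$
Since $\alpha(x)=\pi/2$ for $|x|\ge2M$, the range of $R_\circ$ has momenta in $[-2m,2m]$. The range of each $R_n$ has momenta in $[-m,m]$. Up to phases that commute with $y$, these operators are the components of $\mathbf a(\sigma p)$, where
$$\mathbf a(x):=\big(\cos\alpha(x),\ (u(x/M-n)\sin\alpha(x))_{n\in\mathbf Z}\big)$$
is a real unit vector.

*Tick.* For $t\in\mathbf R$, define $V_t:\mathcal K\to\mathcal K_0$ by
$$(V_t\phi)(y):=w(y)\,\phi(y+t-1).$$
Then $V\phi:=(V_t\phi)_{t\in\mathbf R}$ defines an isometry $V:\mathcal K\to L^2(\mathbf R;\mathcal K_0)$.

The full period is described by
$$\mathcal I^0_t\varrho:=V_t\,(\mathcal R\mathcal D\varrho)\,V_t^*,\qquad\mathcal E^0:=\int_{\mathbf R}\mathcal I_t^0\,dt .$$
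Because $\mathcal D$ multiplies traceless operators by $1-\eta$, the channel $\mathcal E^0$ has a unique invariant state $\varrho^0$. The densities $\operatorname{tr}[\mathcal I^0_{t_n}\cdots\mathcal I^0_{t_1}\varrho^0]$ define a stationary real sequence, which we call the *ideal process*. Its covariances are denoted by $c_k^0$.

**Lemma 3.2.** *With constants independent of $K$,*
$$|\ell'|\le\frac CK,\qquad|\ell''|\le\frac{C\alpha}{K^2},\qquad|\mathbf a'|\le C\alpha^2,\qquad|\mathbf a^{(j)}|\le C_jM^{-j/2}\quad(j\ge1).$$

*Proof.* We have $|\ell^{(j)}|\le C_jM^{1-j}/K$ for $j\ge1$. Also $\ell\le2M/K$, that is, $1/M\le2\alpha/K$. This gives the first two bounds. The third follows from $\alpha'=-\ell'\alpha^2$ and
$$|\mathbf a'|^2=\alpha'^2+M^{-2}\sin^2\alpha\sum_nu'(x/M-n)^2 .$$

For the last bound, the arithmetic–geometric mean inequality gives $\ell\ge\sqrt{M/K}\,\zeta(x/M)$, while $|\ell'|\le C\zeta(x/M)/K$. Hence $|\ell'|/\ell\le CM^{-1/2}$. For $j\ge2$ we have $|\ell^{(j)}|/\ell\le C_jM^{1-j}\le C_jM^{-j/2}$. Now $\alpha^{(j)}/\alpha$ is a linear combination of products of quotients $\ell^{(i)}/\ell$ of total order $j$. Thus $|\alpha^{(j)}|\le C_jM^{-j/2}$, and the chain and product rules finish the proof. ∎

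We will use the commutation relation
$$y\,\mathbf a^{(j)}(\sigma p)=\mathbf a^{(j)}(\sigma p)\,y+i\sigma\,\mathbf a^{(j+1)}(\sigma p). \tag{5}$$
Together with $|\mathbf a|=1$ and $\mathbf a\cdot\mathbf a'=0$, it shows that every state $\varrho$ on $\mathcal K_0$ satisfies
$$\operatorname{tr}[y\,\mathcal R\varrho]=\operatorname{tr}[y\varrho],\qquad\operatorname{tr}[y^2\mathcal R\varrho]=\operatorname{tr}\big[(y^2+\sigma^2|\mathbf a'|^2(\sigma p))\varrho\big],\qquad\operatorname{tr}[y^4\mathcal R\varrho]\le C. \tag{6}$$

**Proposition 3.3.** *The ideal process has mean $1$, fourth moment at most $C$, and covariances*
$$c_0^0=2v+\delta,\qquad c_1^0=-(1-\eta)v,\qquad c_k^0=0\quad(k\ge2),$$
*where $\delta:=\sigma^2\operatorname{tr}[\,|\mathbf a'|^2(\sigma p)\,\mathcal D\varrho^0]$.*

*Proof.* With $z=y+t-1$, we have $|V_t\phi(y)|^2=w(y)^2|\phi(z)|^2$. So we may write $t-1=z-y$ with $z$ and $y$ independent. Here $z$ is distributed as the position before the tick, and the position $y$ after the tick has density $w^2$.

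Put $\mathcal M^0:=\int(t-1)\mathcal I_t^0\,dt$. This observation and (6) give, first for states and then by linearity,
$$\operatorname{tr}[\mathcal M^0\varrho]=(1-\eta)\operatorname{tr}[y\varrho],\qquad\operatorname{tr}[y\,\mathcal E^0\varrho]=0,\qquad\operatorname{tr}[y\,\mathcal M^0\varrho]=-v\operatorname{tr}\varrho .$$
The first two identities show that the mean is $1$. For $k\ge1$, the stated values follow from $c_k^0=\operatorname{tr}[\mathcal M^0(\mathcal E^0)^{k-1}\mathcal M^0\varrho^0]$.

The position density of $\mathcal D\varrho^0$ is $w^2$. By (6), the variable $z$ therefore has second moment $v+\delta$ and bounded fourth moment. This gives the remaining claims. ∎

The sum of the covariances over $k\in\mathbf Z$ is $2\eta v+\delta$. The next estimate is the source of the exponent four.

**Lemma 3.4.** *If the absolute constant $K$ is large enough, then $\delta\le C\sigma^2M^{-4}$.*

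*Proof.* Let $X$ have the law of $\sigma p$ in the state $\mathcal D\varrho^0$. Folding acts on this law by a Markov kernel. Its output $Y$ equals $X$ with probability $\cos^2\alpha(X)$, and otherwise lies in $[-M,M]$.

Comparing integral kernels, with $\hat\phi$ the unitary Fourier transform, we find
$$\int V_t\phi\,(V_t\phi)^*\,dt=\int|\hat\phi(k)|^2\,(e^{iky}w)(e^{iky}w)^*\,dk .$$
Thus the tick adds to $\sigma p$ an independent variable $\xi$ with density $|\hat w_1|^2$. This variable is symmetric and has all moments. By stationarity,
$$\operatorname{Law}(X)=(1-\eta)\operatorname{Law}(Y+\xi)+\eta\operatorname{Law}(\xi). \tag{7}$$

We test (7) on the bounded function $G:=\alpha^2$. Its minimum $g\le K^2/M^2$ is attained on all of $[-M,M]$. Lemma 3.2 and the bound $\ell\ge2/\pi$ give
$$|G''|=|6\ell'^2\alpha^4-2\ell''\alpha^3|\le CK^{-2}G^2,\qquad\alpha(x+z)\le\alpha(x)(1+C|z|).$$
By Taylor's formula,
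$$\mathbf E\,G(x+\xi)\le G(x)+C_*K^{-2}G(x)^2,$$
where $C_*$ does not depend on $K$. Fix $K\ge1$ with $K^2\ge5C_*$. Since $G(0)\le G(Y)\le G(X)$, identity (7) yields
$$\mathbf E\,G(X)\le\mathbf E\,G(Y)+\tfrac15\mathbf E\,G(X)^2 .$$
On the other hand, $\sin^2\alpha\ge\frac25G$, so
$$\mathbf E\,G(X)-\mathbf E\,G(Y)=\mathbf E\big[\sin^2\alpha(X)\,(G(X)-g)\big]\ge\tfrac25\mathbf E\,G(X)^2-\tfrac25g\,\mathbf E\,G(X).$$
Hence $\mathbf E\,G(X)^2\le2g\,\mathbf E\,G(X)$, and the Cauchy–Schwarz inequality gives $\mathbf E\,G(X)^2\le4g^2$. Finally, $|\mathbf a'|^2\le CG^2$ by Lemma 3.2. ∎

### 3.2 Scattering and the finite clockwork

To a function $f$ that is square integrable on $(-\frac18,\infty)$ we associate the outgoing wave
$$(\Omega f)(t):=\mathbf 1_{t\ge0}\;w\,f(\cdot+t)\in\mathcal K_0 .$$
Its norm in $L^2(\mathbf R;\mathcal K_0)$ satisfies
$$\|\Omega f\|^2=\int|f(z)|^2\Big(\int_{-\infty}^zw^2\Big)dz\le\int_{-1/8}^\infty|f|^2 . \tag{8}$$
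The Hilbert space of the clock is
$$\mathcal H:=\operatorname{span}\{e^{(i\pi n-\gamma)y}:|n|\le m\},\qquad\|f\|_{\mathcal H}:=\|\Omega f\| .$$
Its dimension is $2m+1\le d$. Damped trigonometric polynomials are also a standard source of concentrated waiting-time distributions; see [BP26].

The space $\mathcal H$ is invariant under the shift, whose generator on $\mathcal H$ is $A:=\partial_y$. Define $Z:\mathcal H\to\mathcal K_0$ by $Zf:=wf$. Then
$$(\Omega f)(t)=Ze^{tA}f\qquad(f\in\mathcal H,\ t\ge0).$$
This is the continuous-time form of the sample-to-reservoir block of the wave operators in [AJR20, §3.1]. Differentiating $\|e^{tA}f\|_{\mathcal H}^2=\int_t^\infty\|Ze^{sA}f\|^2ds$ at $t=0$ gives
$$A+A^*=-Z^*Z. \tag{9}$$

It remains to feed the emitted wave back into $\mathcal H$. Let $\Omega^*$ be the adjoint of the isometry $\Omega|_{\mathcal H}$, and let $B:=\Omega^*V:\mathcal K\to\mathcal H$. This is a contraction. For any fixed state $\omega$ on $\mathcal H$, the maps
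$$\mathcal P\varrho:=B\varrho B^*+\operatorname{tr}[(1-B^*B)\varrho]\,\omega,\qquad\mathcal F:=\mathcal P\mathcal R\mathcal D$$
are therefore channels. We define
$$\mathcal L_0\rho:=A\rho+\rho A^*,\qquad\mathcal L_1\rho:=\mathcal F(Z\rho Z^*). \tag{10}$$

The map $\mathcal L_1$ is completely positive on the matrices over $\mathcal H$. It thus has finitely many Kraus operators $N_b$, and $\sum_bN_b^*N_b=Z^*Z$. By (9), the pair (10) has the form (1), with $H=\frac i2(A-A^*)$ and no operators $L_a$. The space $\mathcal K$ only serves to write down the matrices $N_b$ and is not part of the clock. Assumption (Sp) holds because the eigenvalues of $A$ have real part $-\gamma$.

The following proposition is proved in Section 6.

**Proposition 3.5.** *The generator (10) admits an initial state satisfying (IC) and (Mix), for which*
$$|\mu-1|+\sum_{k\ge0}(1+k^2)\,|c_k-c_k^0|\le Cd^{-7}.$$

*Proof of Theorem 3.1.* For $C_0$ large we have $\mu^{-2}\le2$. Propositions 3.3 and 3.5 and Lemma 3.4 give
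$$S(0)\le2\big(2\eta v+\delta+Cd^{-7}\big)\le\frac C{\sigma^2d^4}.$$
By (3), we also have $J\le2(\sigma^2/64+Cd^{-7})\le\sigma^2$. Since $\sigma^2=J_0$, the theorem follows. ∎

## 4 A sum rule

The converse rests on the fact that an interval cannot be reconstructed too accurately from the other intervals. We defer the proof to Section 7.

**Theorem 4.1.** *For every clock of dimension at most $d$ and every finitely supported real sequence $f$,*
$$\operatorname{Var}\sum_kf_k\tau_k\ge\frac{\mu^2}{3^7d^2}\,\max_kf_k^2 .$$

The next step is Kolmogorov's classical interpolation argument.

**Corollary 4.2.** *Every clock of dimension at most $d$ satisfies*
$$\int_0^{2\pi}\frac1{S(\theta)}\,\frac{d\theta}{2\pi}\le3^7d^2 \qquad\text{and}\qquad\mathcal N\le3^7d^2+4\cdot3^{14}Jd^4 .$$

*Proof.* For $\beta>0$, let $f$ be the sequence of Fourier coefficients of $1/(S+\beta)$. It is real and summable. Applying Theorem 4.1 to its truncations and passing to the limit, we get
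$$\frac{f_0^2}{3^7d^2}\le\int_0^{2\pi}\frac S{(S+\beta)^2}\,\frac{d\theta}{2\pi}\le f_0 .$$
Thus $f_0\le3^7d^2$. Letting $\beta\downarrow0$ proves the first claim.

Put $D:=S(0)$. By (2),
$$3^7d^2\ge\int_0^{2\pi}\frac1{D+J|1-e^{i\theta}|^2}\,\frac{d\theta}{2\pi}=\frac1{\sqrt{D(D+4J)}} .$$
Hence $D>0$ and $\mathcal N^2\le3^{14}d^4(1+4J\mathcal N)$, which implies the second claim. ∎

Combining this with Theorem 3.1 gives the trade-off announced in the introduction.

**Corollary 4.3.** *Let $C_0d^{-2}\le J_0\le1$. The supremum of $\mathcal N$ over clocks with dimension at most $d$ and jitter at most $J_0$ lies between $cJ_0d^4$ and $CJ_0d^4$.*

**Remark 4.4.** Corollary 4.2 holds for every clock, but it gives $\mathcal N=O(d^4)$ only when $J$ is bounded. We have no bound on $\mathcal N$ in terms of $d$ alone. We have also not optimized the constants, and our construction is advantageous only for large $d$.

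Correlations alone do not produce the gain. The next result shows that quantum information must be carried across the ticks.

**Proposition 4.5.** *Suppose that $\mathcal L_1\rho=\sum_j\operatorname{tr}[F_j\rho]\,\omega_j$ for finitely many operators $F_j\ge0$ and states $\omega_j$. Then $\mathcal N\le3^7d^2$, whatever the jitter.*

*Proof.* Let $j_k$ be the outcome at the $k$-th tick. Given all the outcomes, the intervals are independent. The density of $\tau_k$ is then proportional to $\operatorname{tr}[Fe^{t\mathcal L_0}\omega]$, with $F=F_{j_k}$ and $\omega=\omega_{j_{k-1}}$.

We claim that the variance of such a law is at least its squared mean divided by $3^7d^2$. By continuity we may assume $F>0$. Put
$$W:=\int_0^\infty e^{t\mathcal L_0^*}F\,dt>0,\qquad\Gamma\rho:=W^{1/2}\rho W^{1/2},\qquad\rho':=\frac{\Gamma\omega}{\operatorname{tr}\Gamma\omega}.$$
Since $\mathcal L_0^*W=-F$, the maps $\mathcal L_0':=\Gamma\mathcal L_0\Gamma^{-1}$ and $\mathcal L_1'\rho:=\operatorname{tr}[F\,\Gamma^{-1}\rho]\,\rho'$ have the form (1). They define a reset clock whose intervals have the law in question, so Theorem 4.1 proves the claim.

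The law of total variance and Jensen's inequality now give $\operatorname{Var}T_n\ge n\mu^2/(3^7d^2)$. ∎

## 5 Discussion for finite averaging times

The stability of an oscillator over $n$ periods is commonly measured by its modified Allan variance [AB81]. In terms of tick times, it is
$$\operatorname{MVAR}(n):=\frac{\mathbf E\,(\bar T_2-2\bar T_1+\bar T_0)^2}{2n^2\mu^2},\qquad\bar T_l:=\frac1n\sum_{j=ln}^{ln+n-1}T_j .$$
For this quantity our bounds match without any restriction on the jitter.

**Corollary 5.1.** *For $1\le n\le d^2$, the infimum of $\operatorname{MVAR}(n)$ over all clocks of dimension at most $d$ lies between $c/(nd)^2$ and $C/(nd)^2$. Every reset clock has $\operatorname{MVAR}(n)\ge c/(nd^2)$.*

*Proof.* We have $\bar T_2-2\bar T_1+\bar T_0=\sum_kf_k\tau_k$, where
$$f=\frac1n\sum_{j=0}^{n-1}\big(\mathbf 1_{(j+n,\,j+2n]}-\mathbf 1_{(j,\,j+n]}\big).$$
This sequence satisfies
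$$\sum f_k=0,\qquad\max|f_k|=1,\qquad \frac n3\le\sum f_k^2\le3n,\qquad\sum(f_{k+1}-f_k)^2=\frac6n .$$
The general lower bound follows from Theorem 4.1. For a reset clock, the variance of $\sum f_k\tau_k$ is $c_0\sum f_k^2$, and $c_0\ge\mu^2/(3^7d^2)$.

For the upper bound, suppose first that $d^2\ge C_0$. Apply Theorem 3.1 with $J_0=\min(1,C_0n/d^2)$. Then (4) gives
$$2n^2\operatorname{MVAR}(n)\le\frac{3n}{\mathcal N}+\frac{6J_0}n\le\frac C{d^2}.$$
If $d^2<C_0$, a one-level Poisson clock suffices. ∎

## 6 Proof of Proposition 3.5

We first show that the waves of the ideal model lie almost entirely in $\Omega\mathcal H$. Fix $\chi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$. The index $s$ runs over $\{\circ\}\cup\mathbf Z$.

**Lemma 6.1.** *Every unit vector $\psi\in\mathcal K_0$ satisfies $\sum_s\|(1-\chi)R_s\psi\|^2\le Cd^{-100}$.*

*Proof.* Let $\Lambda_j$ be the restriction of $\mathbf 1_{|y|\ge1/4}\,\mathbf a^{(j)}(\sigma p)$ to $\mathcal K_0$. By (5),
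$$\tfrac14\|\Lambda_j\psi\|\le\|y\Lambda_j\psi\|\le\|\Lambda_jy\psi\|+\sigma\|\Lambda_{j+1}\psi\|\le\tfrac18\|\Lambda_j\|+\sigma\|\Lambda_{j+1}\| .$$
Thus $\|\Lambda_j\|\le8\sigma\|\Lambda_{j+1}\|$. Iterating and using Lemma 3.2,
$$\|\Lambda_0\|\le C_j\sigma^jM^{-j/2}\le C_jm^{-j/2}.$$
The sum in the statement is at most $\|\Lambda_0\|^2$, so it suffices to take $j=100$. ∎

**Lemma 6.2.** *If $\phi\in\mathcal K$ has momenta in $[-2m,2m]$, then there is $f\in\mathcal H$ with $\|V(\chi\phi)-\Omega f\|\le Cd^{-50}\|\phi\|$.*

*Proof.* Normalize $\|\phi\|=1$, so that $\|\hat\phi\|_{L^1}\le2\sqrt m$. Put $\chi_\gamma(y):=e^{\gamma y}\chi(y)$. Integration by parts gives
$$|\hat\chi_\gamma(k)|\le C_j\gamma^je^{\gamma/2}|k|^{-j}\le C_je^\gamma|k|^{-j}.$$

Let $h$ be the $2$-periodic function equal to $\chi_\gamma\phi$ on $[-1,1]$. Its Fourier coefficients are $h_n=\frac12(\hat\chi_\gamma*\hat\phi)(\pi n)$. If $|n|>m$ and $|k|\le2m$, then $|\pi n-k|\ge|n|$. Therefore $|h_n|\le C_je^\gamma\sqrt m\,|n|^{-j}$ for $|n|>m$. For $j\ge2$, the partial sum $P(z):=\sum_{|n|\le m}h_ne^{i\pi nz}$ thus satisfies
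$$\|h-P\|_\infty\le C_je^\gamma m^{2-j}.$$

Define $f\in\mathcal H$ by $f(z+1):=e^{-\gamma z}P(z)$. For $z\ge-\frac98$,
$$e^{-\gamma z}h(z)=(\chi\phi)(z)+\sum_{l\ge1}e^{-2\gamma l}(\chi\phi)(z-2l).$$
It follows that
$$\|f(\cdot+1)-\chi\phi\|_{L^2(-9/8,\infty)}\le2e^{-2\gamma}+C_je^{3\gamma}m^{2-j}.$$
For $j=127$ this is at most $Cd^{-50}$.

Finally, $V_t(\chi\phi)$ vanishes for $t<0$, so $V(\chi\phi)=\Omega[(\chi\phi)(\cdot-1)]$. The claim follows from (8). ∎

*Proof of Proposition 3.5.* Let $Q:=\Omega\Omega^*$ be the orthogonal projection onto $\Omega\mathcal H$. Each $R_s\psi$ has momenta in $[-2m,2m]$. The two lemmas therefore give, for every unit vector $\psi\in\mathcal K_0$,
$$\sum_s\|(1-Q)VR_s\psi\|^2\le\varepsilon^2,\qquad\varepsilon:=Cd^{-50}\le1. \tag{11}$$

*A common state space.* For operators on $\mathcal K_0$, define
$$\tilde{\mathcal I}_t\varrho:=\mathbf 1_{t\ge0}\,Ze^{tA}(\mathcal F\varrho)e^{tA^*}Z^*,\qquad\tilde{\mathcal E}:=\int\tilde{\mathcal I}_t\,dt .$$
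Then $\mathcal I_t\mathcal F=\mathcal F\tilde{\mathcal I}_t$ for $t\ge0$. Since $\tilde{\mathcal E}$ is a channel that begins with $\mathcal D$, it contracts traceless selfadjoint operators by a factor $1-\eta$ in trace norm. Let $\tilde\varrho$ be its invariant state. Then $\rho:=\mathcal F\tilde\varrho$ satisfies (IC), and the intervals of the clock have densities $\operatorname{tr}[\tilde{\mathcal I}_{t_n}\cdots\tilde{\mathcal I}_{t_1}\tilde\varrho]$.

*Moments and mixing.* On $\mathcal H$ we have $e^{2A}=e^{-2\gamma}$. From any state, the next interval thus exceeds $2l$ with probability $e^{-4\gamma l}$, and its fourth moment is at most $C$. With $\tilde{\mathcal M}:=\int t\,\tilde{\mathcal I}_t\,dt$, we have
$$c_k=\operatorname{tr}\big[\tilde{\mathcal M}\tilde{\mathcal E}^{k-1}(\tilde{\mathcal M}\tilde\varrho-\mu\tilde\varrho)\big]\qquad(k\ge1).$$
The operator in parentheses is selfadjoint and traceless. Hence
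$$|c_k|\le C(1-\eta)^{k-1}, \tag{12}$$
which proves (Mix).

*One period.* We claim that every state $\varrho$ on $\mathcal K_0$ satisfies
$$\int\|\tilde{\mathcal I}_t\varrho-\mathcal I_t^0\varrho\|_1\,dt\le3\varepsilon. \tag{13}$$
By convexity, it suffices to compare the two maps on a pure component $\psi\psi^*$ of $\mathcal D\varrho$. Put $\Psi_s:=VR_s\psi$. The ideal output is $\sum_s\Psi_s(t)\Psi_s(t)^*$. Since $\Omega B=QV$, the output of the clock is
$$\sum_s(Q\Psi_s)(t)\,(Q\Psi_s)(t)^*$$
plus a positive term coming from $\omega$. The integrated trace of that term is the left side of (11). By the Cauchy–Schwarz inequality, the two sums differ in integrated trace norm by at most
$$2\sum_s\|\Psi_s\|\,\|(1-Q)\Psi_s\|\le2\varepsilon.$$
This proves (13).

*Many periods.* By (13) and the contraction property, $\|\tilde\varrho-\varrho^0\|_1\le3\varepsilon/\eta$. Now replace the maps $\mathcal I^0_t$ by $\tilde{\mathcal I}_t$ one at a time. The densities $r$ and $r^0$ of $(\tau_0,\dots,\tau_k)$ in the two models then satisfy
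$$\|r-r^0\|_{L^1}\le3\varepsilon\,(k+1+\eta^{-1})\le Cd^{-45}\qquad(k\le d^5).$$
Both models have bounded fourth moments, so
$$\Big|\int t_0t_k\,(r-r^0)\Big|\le\Big(\int t_0^2t_k^2\,(r+r^0)\Big)^{1/2}\|r-r^0\|_{L^1}^{1/2}\le Cd^{-22}.$$
In the same way, $|\mu-1|\le Cd^{-22}$. Hence $|c_k-c_k^0|\le Cd^{-22}$ for $k\le d^5$, and these indices contribute at most $Cd^{-7}$ to the sum in the proposition. For $k>d^5$ we have $c_k^0=0$, and (12) with $\eta=d^{-4}$ bounds the remaining terms by $Cd^{-7}$ as well. ∎

## 7 Proof of Theorem 4.1

We may assume $\dim\mathcal H=d$. By stationarity and scaling, it suffices to prove
$$\mathbf EX^2\ge\frac{\mu^2}{3^7d^2}\qquad\text{for}\quad X=\Phi_-(\tau_{-n},\dots,\tau_{-1})+\tau_0+\Phi_+(\tau_1,\dots,\tau_n),$$
where $\Phi_\pm$ are arbitrary real measurable functions. Let $q(t):=\mathbf P(\tau_0>t)=\operatorname{tr}[e^{t\mathcal L_0}\rho]$.

As in [YR20], we cut the evolution during a silence. The dimension enters through the fact that the effects of a measurement have total trace $d$, as in [Na99].

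**Lemma 7.1.** *For every $L\ge0$ and every interval $I$,*
$$\mathbf E\big[(\tau_0-L)_+\mathbf 1_{X\in I}\big]\le d\,q(L)\,|I| .$$

*Proof.* For values $\mathbf t_-$ of the past intervals and $\mathbf t_+$ of the future ones, put
$$\rho(\mathbf t_-):=\mathcal I_{t_{-1}}\cdots\mathcal I_{t_{-n}}\rho,\qquad F(\mathbf t_+):=\mathcal I_{t_1}^*\cdots\mathcal I_{t_n}^*\mathbf 1 .$$
These operators are positive, and they integrate to $\rho$ and $\mathbf 1$ respectively.

Write $(t_0-L)_+=\int_L^\infty\mathbf 1_{x<t_0}\,dx$ and substitute $t_0=x+s$. Since $\mathcal I_{t_0}=\mathcal I_se^{x\mathcal L_0}$, the expectation in the statement equals
$$\int d\mathbf t_+\int_0^\infty ds\ \operatorname{tr}\big[(\mathcal I_s^*F(\mathbf t_+))\;Y(s+\Phi_+(\mathbf t_+))\big],$$
where
$$Y(b):=\int d\mathbf t_-\int_L^\infty dx\ \mathbf 1_I(\Phi_-(\mathbf t_-)+x+b)\;e^{x\mathcal L_0}\rho(\mathbf t_-).$$
The trace of $e^{x\mathcal L_0}\rho(\mathbf t_-)$ is nonincreasing in $x$, so $\operatorname{tr}Y(b)\le q(L)|I|$. As $Y(b)$ is positive, it follows that $Y(b)\le q(L)|I|\,\mathbf 1$. The positive operators $\mathcal I_s^*F(\mathbf t_+)$ integrate to $\mathbf 1$, whose trace is $d$. ∎

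*Proof of Theorem 4.1.* By (Sp), the continuous function $t^2q(t)$ attains its maximum $\kappa^2$ at some $t_*>0$. Then
$$\mu=\int_0^\infty q(t)\,dt\le\int_0^\infty\min(1,\kappa^2t^{-2})\,dt=2\kappa .$$
Take $L=\frac23t_*$, so that $q(L)\le\frac94q(t_*)$. On the event $\{\tau_0>t_*\}$ we have $(\tau_0-L)_+\ge t_*/3$. Lemma 7.1 therefore gives
$$\mathbf P(X\in I\mid\tau_0>t_*)\le\frac{27d}{4t_*}\,|I| .$$
A probability density bounded by $\lambda$ has second moment at least $1/(12\lambda^2)$. We conclude that
$$\mathbf EX^2\ge\frac{q(t_*)}{12}\Big(\frac{4t_*}{27d}\Big)^2=\frac{4\kappa^2}{3^7d^2}\ge\frac{\mu^2}{3^7d^2}.\qquad∎$$
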